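\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,mathpartir,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tr}[3]{\{#1\}\,#2\,\{#3\}}
\newcommand{\q}[1]{\mbox{`$#1$'}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\Skip}{\kw{skip}}
\newcommand{\Eval}[1]{\kw{eval}\,[#1]}
\newcommand{\Let}[2]{\kw{let}\ #1=#2\ \kw{in}\ }
\newcommand{\If}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\as}[1]{\lfloor #1\rfloor}
\newcommand{\pt}{\mapsto}
\newcommand{\emp}{\mathit{emp}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
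\newcommand{\dom}{\operatorname{dom}}
\newcommand{\later}{{\triangleright}}
\newcommand{\wand}{\mathrel{-\!\!*}}
\newcommand{\upd}{{\mid\!\Rrightarrow}}
\newcommand{\vs}{\Rrightarrow}
\newcommand{\WP}[2]{\mathsf{wp}\;#1\;\{#2\}}
\newcommand{\Sep}{\mathop{\mbox{\Large$*$}}}
\newcommand{\n}[1]{\mathsf{#1}}
\newcommand{\LL}{\mathcal{L}}

\title[Contextual Completeness for Higher-order Store]{Nested Hoare Triples and Crashing Clients:\\ Contextual Completeness for Higher-order Store}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher-order store, separation logic, frame rules, completeness, game semantics.}

\begin{document}

\begin{abstract}
Separation logic with nested Hoare triples specifies modules that exchange code through the heap. Some natural proof rules for this logic are unsound, and some safe modules cannot be verified without additional rules. We determine how far the logic can be extended.

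We consider interfaces built from nested and recursive triples, ownership transfer and abstract predicates. They are required to be \emph{sequential}: a heap that the module hands over can be recognised by reading it cell by cell. For these interfaces we prove a dichotomy. Either a module provably meets its interface in Iris with well-bracketed triples, or it is crashed by a client that is verified against the interface with the rules of Schwinghammer, Birkedal, Reus and Yang. It follows that, on sequential interfaces without abstract predicates, their logic has a greatest sound extension, and that Iris attains it. For arbitrary interfaces we show that no greatest sound extension exists.
\end{abstract}

\maketitle

\section{Introduction}

Programs that keep code in the heap, as function pointers, callbacks or ML references, are hard to verify one module at a time. The interface of such a module must describe both the memory that changes hands and the behaviour of the code in that memory, and this code has an interface of the same kind.

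Schwinghammer, Birkedal, Reus and Yang \cite{SBRY} expressed such interfaces in a separation logic with nested Hoare triples, recursive assertions and a deep frame rule. They found that the choice of rules is delicate. The deep frame \emph{rule} has a Kripke model, whereas the corresponding \emph{axiom} verifies a program that faults. Other work supplies rules for hidden state \cite{Pottier,Hidden}, for invariants and ghost state in the Iris framework \cite{Iris}, and for well-bracketed control flow \cite{TGB}.

In this line of research a principle is accepted when someone builds a model for it, and rejected when someone uses it to verify a faulting program. It is not clear in advance that two accepted principles can be used together, or that the search for further principles ever ends. The recent completeness theorems for Iris do not settle this. Hostert et al.\ \cite{Hostert} treat closed programs. Zhang et al.\ \cite{Zhang} point out that this leaves the specifications of libraries open, and treat the logically atomic specifications of linearizable objects. Nested triples raise a further difficulty. Their meaning is usually \emph{defined} by a model, and completeness for one model does not exclude a better model that validates more.

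In this article we use a criterion that mentions no model. A module is correct if no client that has been verified against its interface can make it crash. Any sound logic that can verify these clients must respect the criterion. We show that an existing logic meets it exactly. The main technical contributions are:
\begin{enumerate}[(1)]
\item a proof that, for every sequential interface, a module is provable in Iris with well-bracketed triples if and only if no client verified with the rules of \cite{SBRY} crashes it (Theorem~\ref{thm:main});
\item the consequence that these rules have a greatest sound extension on sequential interfaces without abstract predicates, so that no sound frame, hiding or ghost-state rule, known or not, proves more of them than Iris does (Corollary~\ref{cor:greatest}); and
\item a proof that for arbitrary interfaces there is no greatest sound extension (Theorem~\ref{thm:nogreatest}), and that sequentiality cannot be weakened to precision in (1) (Proposition~\ref{prop:berry}).
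\end{enumerate}
Interfaces may be recursive and of any order, and modules may use private state, re-entrant callbacks and recursion through the store. We also show that soundness is decidable for finite sequential frame principles, and we confirm the conjecture of \cite{SBRY} that their rule (\textsc{In}) is inconsistent.

\subsection*{Outline}
Section~\ref{sec:syntax} introduces programs, assertions and interfaces. Section~\ref{sec:rules} gives the proof rules, defines a game between a module and its clients, and states the main theorem. Section~\ref{sec:semantics} turns a won game into a proof, and Section~\ref{sec:clients} turns a lost game into a verified client. Section~\ref{sec:further} discusses frame axioms and non-sequential interfaces. Related work is addressed in the conclusion.

\section{Syntax of Programs and Assertions}\label{sec:syntax}

\subsection{Programming language}
We use the language of \cite{SBRY}, with an operational semantics:
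\[
\begin{array}{r@{\ }c@{\ }l}
e &::=& x \mid n \mid e_1+e_2 \mid \dots \mid \q{C}\\
C &::=& \Skip \mid C_1;C_2 \mid \If{e_1=e_2}{C_1}{C_2} \mid [e_1]:=e_2 \mid \Let{x}{[e]}C\\
  &\mid& \Eval{e} \mid \Let{x}{\kw{new}(e_1,\dots,e_n)}C \mid \kw{free}\ e\\
E &::=& [\,] \mid E;C
\end{array}
\]
A \emph{value} is an integer or a quoted closed command. An \emph{address} is a positive integer, and a \emph{heap} is a finite map from addresses to values. Every closed expression $e$ has a value $\den e$: the arithmetic operations are total, and they treat an operand that is a command as $0$. Writing $\ell$ for $\den e$, the redexes reduce as follows:
\[
\begin{array}{l@{\ \to\ }l@{\qquad}l}
(\Skip;C,\ h) & (C,\ h)\\
([e]:=e',\ h) & (\Skip,\ h[\ell\pt\den{e'}]) & \ell\in\dom h\\
(\Let{x}{[e]}C,\ h) & (C[h(\ell)/x],\ h) & \ell\in\dom h\\
(\Eval e,\ h) & (C,\ h) & h(\ell)=\q C\\
(\kw{free}\ e,\ h) & (\Skip,\ h\setminus\ell) & \ell\in\dom h.
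\end{array}
\]
Allocation picks any block of $n$ consecutive unused addresses, initialises it, and substitutes the first address for $x$. A conditional steps to itself if both operands are commands, and otherwise to the branch selected by the comparison. Reduction is closed under evaluation contexts $E$. A configuration \emph{faults} if its command is not $\Skip$ and it has no step. It is \emph{safe} if it reaches no faulting configuration.

The allocator of \cite{SBRY} is deterministic. Ours is nondeterministic, as is customary in separation logic, because the proof rule for allocation says nothing about the address that is returned.

\subsection{Assertions}
We represent assertions as one would in a proof assistant. They contain no program variables. A first-order quantifier is a conjunction or disjunction indexed by values, and a pure formula is $\true=\bigwedge\emptyset$ or $\false=\bigvee\emptyset$. With all index sets countable,
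\[
\begin{array}{r@{\ }c@{\ }l}
P &::=& v\pt v' \mid \emp \mid P*Q \mid P\Rightarrow Q \mid \bigwedge_{i}P_i \mid \bigvee_{i}P_i\\
&\mid& \tr PCQ \mid P\otimes Q \mid Y(i) \mid (\mu Y.(P_j)_j)(i).
\end{array}
\]
Here $C$ is a closed command and $Y$ is a relation variable. The last form denotes a component of a family defined by mutual recursion. It must be \emph{formally contractive}: in each $P_j$, the variable $Y$ occurs only inside triples and right-hand arguments of $\otimes$. Completeness will be relative to the metatheory in which the indexed families are formed.

The assertion $P\otimes R$ adds the invariant $R$ to all triples in $P$. With $P\circ R$ abbreviating $(P\otimes R)*R$, its \emph{distribution axioms} are
\[
\tr PCQ\otimes R\Leftrightarrow\tr{P\circ R}C{Q\circ R},\qquad (P\otimes R')\otimes R\Leftrightarrow P\otimes(R'\circ R),
\]
together with axioms stating that $-\otimes R$ commutes with $*$, $\Rightarrow$, $\bigwedge$ and $\bigvee$, and fixes $\emp$ and $v\pt v'$.

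We write $\ell\pt\_$ for $\bigvee_v\ell\pt v$. For a family of assertions $\varphi[C]$ indexed by closed commands, we write $\ell\pt\varphi$ for $\bigvee_C(\ell\pt\q C\wedge\varphi[C])$. For a heap $h$ we write $\as h$ for $\Sep_{\ell\in\dom h}\ell\pt h(\ell)$.

\subsection{Interfaces}\label{sec:interfaces}
Fix a countable set of \emph{tokens} $\xi$ and a relation variable $X$. The assertions $X(\xi)$ are abstract predicates in the sense of \cite{PB}: the module chooses their meaning, and clients do not know it. For a finite multiset $M$ of tokens, $X(M)$ is the separating conjunction of the corresponding $X(\xi)$.

\begin{definition}[Interface]
An \emph{interface} has a countable set of \emph{types}, with a distinguished \emph{root} $\sigma$. A \emph{description} $a$ is a finite map from addresses to integers and types, together with a finite multiset $\n{tok}(a)$ of tokens. The interface assigns to each type a countable set of \emph{cases} $(a,B)$, where $a$ is a description and $B$ is a set of descriptions. These data define assertions by formally contractive recursion:
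\[
\as a=\Sep_{\ell\in\dom a}\ell\pt a(\ell)\ *\ X(\n{tok}(a)),\qquad
\as B=\bigvee_{b\in B}\as b,\qquad
\tau[C]=\bigwedge_{(a,B)\in\tau}\tr{\as a}C{\as B}.
\]
The \emph{exported} and \emph{imported} types form the least two sets with the following properties. The root is exported. If $(a,B)$ is a case of an exported type, then the types in $a$ are imported and those in $B$ are exported. If it is a case of an imported type, then the types in $a$ are exported and those in $B$ are imported.
\end{definition}

Auxiliary variables, pure constraints and inductive data structures are all expressed by the choice of cases. The assertion $\ell\pt\_$ is expressed by letting the cell hold any integer, or a command of a type with no cases.

The \emph{shape} $|a|$ of a description is obtained by forgetting the tokens and replacing each type by the symbol $\bullet$. The shape $|h|$ of a heap is obtained by replacing each command by $\bullet$. A shape is all that a program can learn by reading cells.

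\begin{definition}[Sequentiality]
Let $(a_f)_{f\in F}$ be a family of descriptions, and for a shape $s$ let $F_s=\{f\mid s\subseteq|a_f|\}$. The family is \emph{sequential} if for every $s$ one of the following holds: $F_s$ is empty; $F_s=\{f\}$ and $|a_f|=s$; or some address outside $\dom s$ belongs to $\dom a_f$ for all $f\in F_s$.

An interface is \emph{sequential} if the set $B$ is sequential in every case $(a,B)$ of an exported type, and the family $(a)_{(a,B)\in\rho}$ is sequential for every imported type $\rho$.
\end{definition}

Thus there is always a next cell that can safely be read. Linked lists and trees with a root at a known address have this property, whether they hold data or code. The condition concerns only the heaps that the module hands over. The heaps that the client hands over are unrestricted.

\begin{example}[Iterator]
Let $\nu$ be the type with $\nu[C]=\tr\emp C\emp$. The iterator of \cite{SBRY}, which calls itself through the cell $\mathit{it}$, has the recursive type
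\[
\sigma[C]\Leftrightarrow\tr{c\pt\_*f\pt\nu*\mathit{it}\pt\sigma}C{c\pt0*f\pt\nu*\mathit{it}\pt\sigma}.
\]
Here $\sigma$ is both exported and imported, and the interface is sequential.
\end{example}

\begin{example}[Counters]\label{ex:counter}
Take pairs of integers as tokens, and let
\begin{align*}
\sigma[C]&=\tr{1\pt0*2\pt0}C{\textstyle\bigvee_r 1\pt\gamma_r*2\pt r*X(r,0)},\\
\gamma_r[C]&=\textstyle\bigwedge_n\tr{2\pt0*X(r,n)}C{2\pt n*X(r,n+1)}.
\end{align*}
This interface is sequential, since $r$ can be read from cell $2$. It is implemented, with one private cell for each counter, by
\[
\Let{r}{\kw{new}(0)}\bigl([2]:=r;\ [1]:=\q{\Let{n}{[r]}([2]:=n;\ [r]:=n+1)}\bigr).
\]
\end{example}

\section{Proof Rules and Their Sound Extensions}\label{sec:rules}

\subsection{The base logic}
The logic $\LL$ has the intuitionistic rules for $\Rightarrow$, $\bigwedge$ and $\bigvee$, and the distribution axioms for $\otimes$. The connective $*$ is commutative, associative and monotone, has unit $\emp$, and distributes over $\bigvee$. There is an axiom $(v\pt v'*v\pt v'')\Rightarrow\false$. Recursive assertions can be unfolded, and any two solutions of a formally contractive system are equivalent. The remaining rules are in Figure~\ref{fig:rules}.

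These are the rules of \cite{SBRY}, restated for closed assertions. The axiom (\textsc{Cases}) combines their rules for disjunction and for auxiliary variables. The rule (\textsc{Deref}) has the form in which it is applied in their refutation of the deep frame axiom. With $\otimes$, the logic can add hidden state to a specification, but it has no rule for removing such state.

\begin{figure}[t]
\hrule\small
\begin{mathpar}
\inferrule[Conseq]{P'\Rightarrow P\\ Q\Rightarrow Q'}{\tr PCQ\Rightarrow\tr{P'}C{Q'}}
\and
\inferrule[Cases]{ }{\textstyle\bigwedge_i\tr{P_i}CQ\Rightarrow\tr{\bigvee_iP_i}CQ}
\and
\inferrule[$*$-Frame]{ }{\tr PCQ\Rightarrow\tr{P*R}C{Q*R}}
\and
\inferrule[$\otimes$-Frame]{P}{P\otimes R}
\and
\inferrule[Skip]{ }{\tr P\Skip P}
\and
\inferrule[Seq]{\tr PCR\\ \tr RDQ}{\tr P{C;D}Q}
\and
\inferrule[If]{\tr P{C_k}Q}{\tr P{\If{e=e'}{C_1}{C_2}}Q}
\and
\inferrule[Free]{ }{\tr{\ell\pt\_}{\kw{free}\ e}\emp}
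\and
\inferrule[New]{\tr{P*\textstyle\Sep_{j}(\ell'+j-1)\pt\den{e_j}}{C[\ell'/x]}Q\ \text{ for all addresses }\ell'}{\tr P{\Let{x}{\kw{new}(e_1,\dots,e_n)}C}Q}
\and
\inferrule[Update]{ }{\tr{\ell\pt\_}{[e]:=e'}{\ell\pt v}}
\and
\inferrule[UpdateInv]{ }{\tr{\ell\pt\_*(\ell'\pt v\wedge\phi)}{[e]:=e'}{(\ell\pt v\wedge\phi)*(\ell'\pt v\wedge\phi)}}
\and
\inferrule[Deref]{\tr{P*(\ell\pt v'\wedge\phi)}{C[v'/x]}Q}{\tr{P*(\ell\pt v'\wedge\phi)}{\Let{x}{[e]}C}Q}
\and
\inferrule[Eval]{\varphi[C]\Rightarrow\tr{P*\ell\pt\varphi}CQ\ \text{ for all }C}{\tr{P*\ell\pt\varphi}{\Eval e}Q}
\end{mathpar}
\hrule
\caption{Proof rules. Here $\ell=\den e$, $v=\den{e'}$, and $\phi$ is a possibly empty conjunction of triples. In (\textsc{If}), $k=1$ if $\den e=\den{e'}$, and $k=2$ otherwise.}\label{fig:rules}
\end{figure}

\subsection{Clients and sound axioms}
Write $\sigma\otimes R$ for the family of assertions $\sigma[C]\otimes R$.

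\begin{definition}[Client]
A \emph{client} of $\sigma$ consists of a closed command $D$, a heap $h$, an address $u\notin\dom h$ and an assertion $R$ such that $\LL$ derives
\[
\tr{u\pt(\sigma\otimes R)*\as h}D\true.
\]
The client \emph{crashes} $C$ if $(D,h[u\pt\q C])$ is not safe.
\end{definition}

The invariant $R$ describes the client's own state. Every proof of $\sigma[C]$ entitles the client to assume $\sigma[C]\otimes R$, by (\textsc{$\otimes$-Frame}). The variable $X$ is free in the client's derivation.

\begin{definition}[Sound axioms]
A set $\mathcal A$ of assertions is \emph{sound} if $(D,h)$ is safe whenever $\tr{\as h}D\true$ is derivable from $\mathcal A$ by the rules of $\LL$.
\end{definition}

The theorems of any fault-avoiding logic that includes the rules of $\LL$ form a sound set, whatever its other rules are. Soundness in this sense does not forbid memory leaks, just as the rules for hidden state do not.

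\subsection{The game of an interface}
Add constants $\alpha_1,\alpha_2,\dots$ to the commands. They stand for unknown code supplied by the client. The reduction rules apply unchanged to the resulting \emph{symbolic} commands and heaps, and there is no rule for $\alpha_j$. Every closed symbolic command has exactly one of the forms $\Skip$, $E[r]$ with $r$ a redex, and $E[\alpha_j]$. A list $\theta$ of closed commands acts on symbolic syntax by replacing $\alpha_j$ with $\theta_j$.

\begin{lemma}[Opacity]\label{lem:opacity}
If $r$ is a redex, then the steps of $(\theta(E[r]),\theta H)$ are exactly the images under $\theta$ of the steps of $(E[r],H)$.
\end{lemma}
\begin{proof}
Substitution fixes integers and maps commands to commands. It commutes with the evaluation of expressions, since arithmetic treats all commands alike. No side condition of a reduction rule distinguishes two commands.
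\end{proof}

A \emph{state} $g=(H,A,T,M,S)$ consists of
\begin{itemize}
\item the symbolic heap $H$ owned by the module;
\item a list $A$ of types, where $A_j$ is the type of $\alpha_j$;
\item a list $T$ of \emph{exports} $(C,\tau)$, the commands that the client may call;
\item the multiset $M$ of tokens held by the client; and
\item a stack $S$ of frames $(E,B',B)$. Such a frame records that the module is suspended in $E$, that the client must establish $B'$ to resume it, and that the module must then establish $B$.
\end{itemize}
Two operations transfer a description $a$ between the parties.

The state $g\oplus a$ is defined if $\dom a\cap\dom H=\emptyset$ and $\n{tok}(a)\subseteq M$. It removes $\n{tok}(a)$ from $M$ and adds the cells of $a$ to $H$. An integer is stored as it is. For each cell that has a type $\rho$, we append $\rho$ to $A$ and store the corresponding new constant $\q{\alpha_j}$.

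The state $g\ominus a$ is defined if $|a|\subseteq|H|$. It adds $\n{tok}(a)$ to $M$ and removes the cells of $a$ from $H$. For each cell with $a(\ell)=\tau$ and $H(\ell)=\q C$, it appends $(C,\tau)$ to $T$.

\begin{definition}[Game]
A \emph{client position} is a state. A \emph{module position} is a triple $(C,B,g)$ of a symbolic command, a set of descriptions and a state. Write $g[S']$ and $g[H']$ for $g$ with its stack or its heap replaced. The moves from a position with state $g=(H,A,T,M,S)$ are the following, whenever the target is defined:
\[
\begin{array}{l@{\quad}l@{\quad}l}
\text{client call} & g\to(C,B,g\oplus a) & (C,\tau)\in T,\ (a,B)\in\tau\\
\text{client return} & g\to(E[\Skip],B,g[S']\oplus b) & S=(E,B',B)::S',\ b\in B'\\
\text{step} & (C,B,g)\to(C',B,g[H']) & (C,H)\to(C',H')\\
\text{module return} & (\Skip,B,g)\to g\ominus b & b\in B\\
\text{module call} & (E[\alpha_j],B,g)\to g[(E,B',B)::S]\ominus a & (a,B')\in A_j.
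\end{array}
\]
A module position with no move is \emph{lost}. A closed command $C$ \emph{wins} the game of $\sigma$ if no lost position is reachable from the client position $g_0=(\emptyset,[\,],[(C,\sigma)],\emptyset,[\,])$.
\end{definition}

In a reachable position, every constant $\alpha_j$ that occurs has an entry in $A$, the types in $A$ are imported, and the types in $T$ are exported. Cells that the module does not hand over stay in $H$ as its private state.

\begin{example}[The deep frame axiom]\label{ex:dfa}
Let $I=3\pt0$, and consider the types
\[
\nu=\tr\emp\_\emp,\quad \nu'=\tr I\_I,\quad \tau=\tr{2\pt\nu}\_\emp,\quad \tau'=\tr{2\pt\nu'*I}\_I,
\]
with root $\sigma=\tr{1\pt\tau}\_{1\pt\tau'}$. The deep frame axiom $\tr PCQ\Rightarrow\tr{P\circ I}C{Q\circ I}$ gives $\tau[C]\Rightarrow\tau'[C]$, and hence $\sigma[\Skip]$. But $\Skip$ loses the game.

The client calls the root with $\alpha_1:\tau$, and the module returns, exporting $(\alpha_1,\tau')$. The client calls this export with $\alpha_2:\nu'$ and cell $3$. The module calls $\alpha_1$, exporting $(\alpha_2,\nu)$. The client returns, and the module returns cell $3$. Now the client calls $(\alpha_2,\nu)$, and the module must call $\alpha_2$ without owning cell $3$. This play exhibits the misuse of stored code discovered in \cite{SBRY,CR}.
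\end{example}

\subsection{The main theorem}
Provability in Iris is made precise in Definition~\ref{def:provable}.

\begin{theorem}[Contextual completeness]\label{thm:main}
Let $\sigma$ be the root of a sequential interface, and let $C$ be a closed command. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $C$ wins the game of $\sigma$;
\item $\sigma[C]$ is provable in Iris with well-bracketed triples;
\item no client of $\sigma$ crashes $C$.
\end{enumerate}
If the interface has no tokens, they are also equivalent to:
\begin{enumerate}[\rm(1)]\setcounter{enumi}{3}
\item the single axiom $\sigma[C]$ is sound.
\end{enumerate}
\end{theorem}

\begin{corollary}[Greatest sound extension]\label{cor:greatest}
Consider the assertions $\sigma[C]$ for all sequential interfaces without tokens, and let $\mathcal G$ be the set of those that are provable in Iris. Then $\mathcal G$ is sound, and every such assertion that is derivable from some sound set belongs to $\mathcal G$.
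\end{corollary}

Both results are proved in Section~\ref{sec:proof}.

\section{Semantics of Nested Triples}\label{sec:semantics}

\subsection{Overview of the technical development}
We first equip Iris with triples that respect the call stack. We then interpret $\LL$ in Iris, using the recursive worlds of \cite{SBRY} for $\otimes$. This shows that a module proof and a client proof can be combined. Finally we derive the specification of a winning module from one invariant, which says that the game is in a reachable client position.

\subsection{Well-bracketed triples}\label{sec:iris}
We instantiate Iris \cite{Iris} with our language, taking $\Skip$ as the only terminal command. We write $\later$ for the later modality, $\Box$ for the persistence modality, $\upd$ for the update modality, and $P\vs Q$ for $P\vdash\upd Q$. The propositions form a complete 1-bounded ultrametric space $\mathit{iProp}$. All connectives and $\n{wp}$ are non-expansive, and $\later$ halves distances.

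We use the standard structural rules. These include weakening, L\"ob induction, framing, the bind rule for evaluation contexts, the absorption of updates by $\n{wp}$, and the removal of $\later$ from timeless propositions under an update. The usual authoritative interpretation of the heap makes $\ell\pt v$ exclusive and timeless, and gives the following rules, where $\ell=\den e$:
\begin{enumerate}[(P1)]
\item $\later\WP{E[r']}Q\vdash\WP{E[r]}Q$, if $r$ is a sequencing or conditional redex with successor $r'$;
\item $\ell\pt v\wedge\later\WP{E[r']}Q\vdash\WP{E[r]}Q$, if $r$ is a lookup or $\kw{eval}$ of $\ell$ that steps to $r'$ when the content is $v$;
\item $\ell\pt v*\later(\ell\pt\den{e'}\wand\WP{E[\Skip]}Q)\vdash\WP{E[[e]:=e']}Q$;
\item $\ell\pt v*\later\WP{E[\Skip]}Q\vdash\WP{E[\kw{free}\ e]}Q$;
\item $\later\forall\ell'>0.\,\bigl(\Sep_j(\ell'{+}j{-}1)\pt\den{e_j}\wand\WP{E[C[\ell'/x]]}Q\bigr)\vdash\WP{E[\Let{x}{\kw{new}(\vec e\,)}C]}Q$.
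\end{enumerate}
We also use four standard kinds of ghost state.
\begin{enumerate}[(G1)]
\item \emph{Non-atomic invariants.} There are a proposition $\n{lock}$ and persistent propositions $\n{inv}(I)$ with $\later I\vs\n{inv}(I)$ and $\n{inv}(I)*\n{lock}\vs\later I*\n{Close}(I)$, where $\n{Close}(I)=\later I\wand\upd\n{lock}$.
\item \emph{A ghost map.} There are propositions $\n{Vars}(d)$, for finite maps $d$, and $i\hookrightarrow s$. The owner of $\n{Vars}(d)$ can add a fresh key $i$ and obtain $i\hookrightarrow s$. The owner of both learns that $d(i)=s$, and can update the entry.
\item \emph{Tokens.} One can allocate predicates $\n{Bank}$ and $X$ and obtain $\n{Bank}(\emptyset)$. They satisfy $\n{Bank}(M)\vs\n{Bank}(M+M')*X(M')$. Moreover $\n{Bank}(M)*X(M')$ implies $M'\subseteq M$ and can be updated to $\n{Bank}(M-M')$.
\item \emph{Growing lists.} For tuples $\kappa$ of lists, ordered componentwise by prefix, one can allocate $\n{Now}(\kappa)$ and update it to any greater tuple. From $\n{Now}(\kappa)$ one obtains a persistent $\n{Seen}(\kappa)$, and $\n{Seen}(\kappa)*\n{Now}(\kappa')$ implies $\kappa\le\kappa'$.
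\end{enumerate}
The propositions in (G2)--(G4) are timeless. For each interface, the data that we store range over a countable set and can be coded as natural numbers. So one choice of resource algebras serves all interfaces.

Put $\n{ctl}(d)=\n{lock}*\n{Vars}(d)$. The \emph{adequacy} theorem of Iris says that if $\as h*\n{ctl}(\emptyset)\vdash\WP DQ$ for every choice of the global ghost names, then $(D,h)$ is safe, and every final heap contains the cells that $Q$ asserts. Define
\begin{align*}
\n{End}(d,Q)&=\exists d'\supseteq d.\ \n{ctl}(d')*Q,\\
\n{Spec}_J(P,C,Q)&=\Box\,\forall d.\ \bigl(P*J*\n{ctl}(d)\wand\WP C{\n{End}(d,Q*J)}\bigr).
\end{align*}
A command may thus create ghost variables, but it must restore the existing ones before it returns. This is a small variant of the well-bracketed weakest precondition of Timany, Gu\'eneau and Birkedal \cite{TGB}. Note that $\n{End}(d',Q)\vdash\n{End}(d,Q)$ if $d\subseteq d'$.

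Given $J\in\mathit{iProp}$ and a predicate $X$ on tokens, read the equations of Section~\ref{sec:interfaces} in Iris, with $\tr PCQ$ standing for $\later\n{Spec}_J(P,C,Q)$. They are contractive, so they have a unique solution. It satisfies
\[
\tau[C]=\later\n{Tr}(\tau,C),\qquad\text{where}\quad\n{Tr}(\tau,C)=\textstyle\bigwedge_{(a,B)\in\tau}\n{Spec}_J(\as a,C,\as B).
\]

\begin{definition}[Provability]\label{def:provable}
The specification $\sigma[C]$ is \emph{provable in Iris} if, with $J=\true$, we have $\n{ctl}(d)\vs\n{End}(d,\exists X.\,\sigma[C])$ for all $d$.
\end{definition}

This is the usual form of a library specification: after allocating some ghost state, one can choose the abstract predicates so that the triples hold.

\subsection{Soundness of the proof rules}
The construction of recursive worlds in \cite[Section~4]{SBRY} uses only that its space of heap predicates is a complete 1-bounded ultrametric space on which $*$ is a non-expansive commutative monoid operation. Applied to $\mathit{iProp}$, it yields the following.

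\begin{lemma}[Recursive worlds, \cite{SBRY}]
There is a complete ultrametric space $W$ with the following structure. Let $\mathit{Pred}$ be the space of non-expansive maps $W\to\mathit{iProp}$ with the supremum metric. There are a bijection $\iota:\mathit{Pred}\to W$ that exactly halves distances, and a non-expansive monoid structure $(W,\circ,w_0)$, such that
\[
\iota^{-1}(w_0)(w)=\true,\qquad \iota^{-1}(r\circ r')(w)=\iota^{-1}(r)(r'\circ w)*\iota^{-1}(r')(w).
\]
\end{lemma}

Let $J(w)=\iota^{-1}(w)(w_0)$. Given an interpretation of the relation variables, we interpret assertions in $\mathit{Pred}$. The connectives are interpreted pointwise, $\emp$ by $\true$, and recursion by fixed points. The assertion $v\pt v'$ is false unless $v$ is an address. The remaining clauses are
\[
\den{P\otimes R}w=\den P(\iota\den R\circ w),\qquad \den{\tr PCQ}w=\later\n{Spec}_{J(w)}(\den Pw,C,\den Qw).
\]
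An assertion is \emph{valid} if its interpretation holds in Iris at all worlds and for all interpretations of the relation variables.

\begin{lemma}[Soundness]\label{lem:sound}
The interpretation is well-defined, and the rules of $\LL$ preserve validity. Every set of valid assertions is sound.
\end{lemma}
\begin{proof}
The map $J$ at most doubles distances, while $\later$ and $\iota$ halve them. By induction, $\den P$ is therefore non-expansive in the world and in the relation variables, and contractive in each variable in which $P$ is formally contractive. Banach's theorem gives the fixed points and validates the two rules for recursion.

The logical rules hold pointwise, and (\textsc{$\otimes$-Frame}) holds because validity quantifies over all worlds. Put $r=\iota\den R$. The distribution axiom for triples follows from $J(r\circ w)=\den Rw*J(w)$. The axiom for iterated $\otimes$ follows from $\iota\den{R'\circ R}=\iota\den{R'}\circ r$ and associativity. The other distribution axioms are immediate.

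For the other rules of Figure~\ref{fig:rules}, fix $w$. The rules (\textsc{Conseq}), (\textsc{Cases}), (\textsc{$*$-Frame}) and (\textsc{Skip}) follow from the structural rules for $\n{wp}$. The rule (\textsc{Seq}) follows from the bind rule, (P1) and the monotonicity of $\n{End}$. The rules (\textsc{If}), (\textsc{New}), (\textsc{Free}), (\textsc{Update}) and (\textsc{Deref}) follow from (P1)--(P5), with $J(w)*\n{ctl}(d)$ as a frame and with L\"ob induction for a comparison of two commands. The axiom (\textsc{UpdateInv}) holds because $\den\phi w$ is persistent.

For (\textsc{Eval}), assume the precondition and let $C$ be the witness in $\ell\pt\varphi$. By the premise we obtain the persistent proposition $\den{\tr{P*\ell\pt\varphi}CQ}w$ without giving up any resources. These resources now entail both $\ell\pt\q C$ and the required $\later\n{wp}$ for $C$, so (P2) applies.

Finally, suppose that $\tr{\as h}D\true$ is valid. Since $J(w_0)=\true$, rule (P1) gives $\as h*\n{ctl}(\emptyset)\vdash\WP{(\Skip;D)}\true$. By adequacy, $(D,h)$ is safe.
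\end{proof}

The definition of the types does not involve $\otimes$. So if $X$ is interpreted independently of the world, uniqueness of fixed points shows that $\den{\tau[C]}w$ is the proposition $\tau[C]$ of Section~\ref{sec:iris} for $J=J(w)$.

\subsection{Winning modules are provable}

\begin{proposition}\label{prop:win}
If $C$ wins the game of $\sigma$, then Iris proves
\[
\upd\,\exists X.\ \forall J,d.\ \n{ctl}(d)\wand\upd\,\n{End}(d,\n{Tr}(\sigma,C)).
\]
\end{proposition}
\begin{proof}
Allocate $\n{Bank}(\emptyset)$ and $X$ by (G3), and fix $J$. Using the given $\n{ctl}$, allocate a fresh variable $i\hookrightarrow[\,]$. Also allocate $\n{Now}([\,],[(C,\sigma)],[\,])$. It remains to derive $\n{Tr}(\sigma,C)$.

\emph{The invariant.} For a state $g=(H,A,T,M,S)$, let $\theta$ range over lists of closed commands of the same length as $A$. Put
\begin{align*}
\n{Own}(g,\theta)&=\Sep_{\ell\in\dom H}\ell\pt\theta H(\ell)\ *\ \n{Bank}(M)*\n{Now}(A,T,\theta),\\
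\n{Imp}(A,\theta)&=\textstyle\bigwedge_j\n{Tr}(A_j,\theta_j),\\
I&=\exists\text{ reachable client position }g.\ \exists\theta.\ \n{Own}(g,\theta)*i\hookrightarrow S*\n{Imp}(A,\theta).
\end{align*}
The position $g_0$ establishes $I$, so we obtain $\n{inv}(I)$. While the module runs, the invariant is open and the proof holds
\[
\n{St}(g,\theta)=\n{Own}(g,\theta)*\later\n{Imp}(A,\theta)\quad\text{and}\quad\n{Act}(d)=\n{Vars}(d)*i\hookrightarrow d(i)*\n{Close}(I).
\]
Note that $\n{St}(g,\theta)$ does not depend on the stack. From (G1), (G2) and timelessness we obtain two rules.
\begin{description}
\item[Open] $\n{ctl}(d)$ can be updated to $\n{St}(g,\theta)*\n{Act}(d)$, for some $\theta$ and some reachable client position $g$ with stack $d(i)$.
\item[Close] $\n{St}(g,\theta)*\n{Act}(d)\vs\n{ctl}(d[i\pt S])$, if $g$ is a reachable client position with stack $S$.
\end{description}

\emph{The induction hypothesis.} We prove two persistent propositions by a single L\"ob induction. The first, $\n{Exp}$, says that exports meet their types:
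\[
\n{Seen}(A,T,\theta)*\n{Imp}(A,\theta)\wand\n{Tr}(\tau,\theta C')
\]
for all $A,T,\theta$ and all $(C',\tau)\in T$ such that every constant in $C'$ has an entry in $A$. The second, $\n{Run}$, says that
\[
\n{St}(g,\theta)*\n{Act}(d)*J*\n{Head}\wand\WP{\theta C'}{\n{End}(d,\as B*J)}
\]
for all reachable module positions $(C',B,g)$, all $\theta$, and all $d$ such that $d(i)$ is the stack of $g$. Here $\n{Head}$ is $\n{Tr}(A_j,\theta_j)$ if $C'=E[\alpha_j]$, and is $\true$ otherwise. Assume $\later\n{Exp}$ and $\later\n{Run}$.

\emph{Transfers.} For the states that occur in reachable positions we have two further rules.
\begin{description}
\item[Receive] $\n{St}(g,\theta)*\as a$ implies that $g\oplus a$ is defined, and it can be updated to $\n{St}(g\oplus a,\theta')$ for some extension $\theta'$ of $\theta$.
\item[Give] $\n{St}(g,\theta)\vs\n{St}(g\ominus a,\theta)*\as a$, if $g\ominus a$ is defined.
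\end{description}
For Receive, the domains are disjoint because points-to assertions are exclusive, and $\n{tok}(a)\subseteq M$ by (G3). A cell of type $\rho$ supplies a command $K$ and the proposition $\later\n{Tr}(\rho,K)$. We append $K$ to $\theta$ and update $\n{Now}$ and $\n{Bank}$.

For Give, split off the cells of $a$, create the tokens, and update $\n{Now}$ to the extended list $T$. For each new export $(C',\tau)$ we need $\later\n{Tr}(\tau,\theta C')$. This follows from $\later\n{Exp}$, $\later\n{Imp}(A,\theta)$ and the new instance of $\n{Seen}$.

\emph{Proof of $\n{Run}$.} The position $(C',B,g)$ is not lost. Let $S$ be its stack. There are three cases.
\begin{enumerate}[(i)]
\item $C'=\Skip$. There is a module return with some $b\in B$. Give yields $\as b$ and the state $g\ominus b$, which is a reachable client position with stack $S=d(i)$. Close yields $\n{ctl}(d)$, and so the postcondition holds.

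\item $C'=E[r]$ for a redex $r$. There is a symbolic step, so $\n{Own}(g,\theta)$ contains the cell that $r$ accesses, if any. By Lemma~\ref{lem:opacity}, the appropriate rule among (P1)--(P5) applies to $\theta C'$. Each of its outcomes corresponds to a step of the game. For allocation this is because the new cells are disjoint from $H$, by exclusivity. The rule removes the later from $\later\n{Run}$ and from $\later\n{Imp}(A,\theta)$. The latter provides $\n{Head}$ for the next position, and $\n{Run}$ applies.

\item $C'=E[\alpha_j]$. There is a module call with some $(a,B')\in A_j$. Record $\n{Seen}(A,T,\theta)$. Give and Close yield $\as a$ and $\n{ctl}(d_1)$, where $d_1=d[i\pt(E,B',B)::S]$. We apply the bind rule and use $\n{Head}$ for the call of $\theta_j$. It remains to verify $(\theta E)[\Skip]$ from $J$, from $\as b$ for some $b\in B'$, and from $\n{ctl}(d_2)$ for some $d_2\supseteq d_1$.

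Open yields a reachable client position $g'$ with stack $d_2(i)=(E,B',B)::S$. By Receive, the client return with $b$ is a move from $g'$. It reaches a position $(E[\Skip],B,g'')$ with stack $S$, and we hold $\n{St}(g'',\theta'')$. The recorded $\n{Seen}$ shows that $\theta''$ extends $\theta$, so $\theta''E=\theta E$. Update the ghost map to $d_3=d_2[i\pt S]$, and note that $d_3\supseteq d$. The command $E[\Skip]$ falls under case (i) or (ii). Those cases give the postcondition $\n{End}(d_3,\as B*J)$, which entails $\n{End}(d,\as B*J)$.
\end{enumerate}

\emph{Proof of $\n{Exp}$.} Take $(a,B)\in\tau$ and assume $\as a*J*\n{ctl}(d)$. Open yields a reachable client position $g$. By $\n{Seen}(A,T,\theta)$, its lists and its substitution extend $A$, $T$ and $\theta$. By Receive, the client call to $(C',B,g\oplus a)$ is a move, and the resulting substitution agrees with $\theta$ on $C'$. If $C'=E[\alpha_j]$, the assumption $\n{Imp}(A,\theta)$ provides $\n{Head}$. Now apply $\n{Run}$, which we have just proved.

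This completes the induction. The instance of $\n{Exp}$ for the initial lists is $\n{Tr}(\sigma,C)$.
\end{proof}

\section{Clients from Lost Plays}\label{sec:clients}

In this section the interface is sequential, and we fix a play from $g_0$ to a lost position. We construct a client that replays it. The client must be verified for every behaviour that the interface allows, so it checks each move of the module and diverges if the module departs from the play. It keeps a move counter and the exported commands in cells that the deep frame rule hides from the module.

\subsection{Reading a heap}
Let $(a_f)_{f\in F}$ be sequential and let $H$ be a heap. The \emph{reading} of $H$ is a sequence of shapes $\emptyset=s_0\subset s_1\subset\dots\subset s_r\subseteq|H|$, constructed as follows. If $F_{s_k}$ is empty, the reading \emph{rejects}. If $F_{s_k}=\{f\}$ and $|a_f|=s_k$, it \emph{accepts} $f$. Otherwise choose an address $\ell_k\notin\dom s_k$ that belongs to $\dom a_f$ for all $f\in F_{s_k}$. If $\ell_k\notin\dom H$, the reading \emph{misses} $\ell_k$. If $\ell_k\in\dom H$, it continues with $s_{k+1}=s_k[\ell_k\pt|H|(\ell_k)]$. The process stops because $H$ is finite.

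\begin{lemma}[Reading]\label{lem:reading}
The reading accepts $f$ if and only if $|a_f|\subseteq|H|$.
\end{lemma}
\begin{proof}
If it accepts $f$, then $|a_f|=s_r\subseteq|H|$. Conversely, let $|a_f|\subseteq|H|$. If $f\in F_{s_k}$ and $\ell_k$ is chosen, then $\ell_k\in\dom a_f\subseteq\dom H$ and $f\in F_{s_{k+1}}$. So the reading neither rejects nor misses, and $f\in F_{s_r}$ is the index that it accepts.
\end{proof}

\subsection{Construction of the client}
Number the calls and returns of the play $1,\dots,N$. The odd-numbered moves are the client's, and $N$ is odd. Let $a_t$ be the description transferred by move $t$, and let $M_t$ be the client's multiset after that move, with $M_0=\emptyset$. If the command of the lost position is $\Skip$ or $E[\alpha_j]$, we count the failed return or call as move $N+1$. Otherwise the lost position is stuck at a redex.

Each even move $t$ is made against a sequential family $F_t$: the current set $B$ for a return, and the cases of $A_j$ for a call of $\alpha_j$. Consider the reading of the module's heap at that point. By Lemma~\ref{lem:reading}, for $t\le N$ it accepts the index $f_t$ chosen in the play, and for $t=N+1$ it rejects or misses.

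A client call begins an \emph{activation} of the module. The activation may be suspended and resumed, and it ends with the next module return made at the same stack height. For a client call $t$, let $U_t$ be the set containing that return, or the empty set if there is none. Let $V_j$ be the set of module calls of $\alpha_j$. The failed move, if there is one, is included in these sets.

Let $(C_0,\tau_0),\dots,(C_p,\tau_p)$ be the final list of exports, so that $(C_0,\tau_0)=(C,\sigma)$. Let $\rho_1,\dots,\rho_q$ be the final list $A$. Choose distinct \emph{reserved} addresses $c,u_0,\dots,u_p$. They must avoid all heaps of the play, and also the address missed by the last reading or accessed by the stuck redex. Define
\begin{align*}
\Omega&=\Let{x}{\kw{new}(0)}([x]:=\q{\Eval x};\ \Eval x),\\
\n{put}(\ell,v)&=\Let{x}{\kw{new}(v)}\If{x=\ell}\Skip\Omega,\\
\n{is}(\ell,n)&=\Let{x}{[\ell]}\If{x=n}\Skip\Omega,\\
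\n{is}(\ell,\bullet)&=\Let{x}{[\ell]}\If{x+0=x}\Omega\Skip.
\end{align*}
The test $x+0=x$ succeeds exactly for integers.

For odd $t$, the command $\n{send}_t$ runs $\n{put}(\ell,v)$ for each $\ell\in\dom a_t$, and then $[c]:=t$. Here $v$ is the integer $a_t(\ell)$, or it is $\q{K_j}$ if the move stores $\q{\alpha_j}$ at $\ell$. The commands $K_j$ are defined below.

For even $t$, the command $\n{recv}_t$ runs $\n{is}(\ell_k,s_r(\ell_k))$ for $k=0,\dots,r-1$, following the reading for move $t$. It continues according to the outcome of that reading:
\begin{itemize}
\item after acceptance, it runs $\Let{x}{[\ell]}[u_m]:=x$ for each cell $\ell$ that gives rise to an export $m$, and then frees all cells of $a_t$;
\item after rejection, it runs $\kw{free}\ 0$;
\item after missing $\ell_r$, it runs $\kw{free}\ \ell_r;\ \Omega$.
\end{itemize}
Finally, with $U$ a set of even moves, put
\begin{align*}
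\n{wait}(\emptyset)&=\Omega,\\
\n{wait}(U)&=\Let{x}{[c]}\If{x=t-1}{(\n{recv}_t;\n{go}_{t+1})}{\n{wait}(U\setminus\{t\})}\quad(t=\min U),\\
\n{go}_t&=\begin{cases}\n{send}_t&\text{if move $t$ is a client return,}\\ \n{send}_t;(\Eval{u_m};\n{wait}(U_t))&\text{if move $t$ calls export $m$,}\\ \Omega&\text{if }t=N+2,\end{cases}\\
K_j&=\n{wait}(V_j).
\end{align*}
These equations define closed commands by downward induction on $t$. Indeed, $\n{go}_t$ mentions only those $K_j$ for which $\alpha_j$ is introduced by move $t$, and all moves in $V_j$ and $U_t$ come after $t$. The client's command is $D=\n{go}_1$, and the module is placed at $u_0$. The heap $h$ holds $0$ at $c$ and $\q\Omega$ at $u_1,\dots,u_p$.

\begin{lemma}[Crash]\label{lem:crash}
The configuration $(D,h[u_0\pt\q C])$ is not safe.
\end{lemma}
\begin{proof}
Let $\theta=(K_1,\dots,K_q)$. To each stack in the play associate an evaluation context by
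\[
\mathcal E_{[\,]}=[\,],\qquad \mathcal E_{(E,B',B)::S}=\mathcal E_S[\,\theta E;\n{wait}(U_t)\,],
\]
where $t$ is the call that began the suspended activation. We construct a run with the following properties. At the client position before move $t$, with stack $S$, the command is $\mathcal E_S[\n{go}_t]$. At a module position $(C',B,g)$ with stack $S$, in the activation begun by $t$, the command is $\mathcal E_S[\theta C';\n{wait}(U_t)]$. In both cases the heap consists of $\theta H$ and the reserved cells. The cell $c$ holds the number of the last client move, and $u_m$ holds $\q{\theta C_m}$ for every export $m$ made so far.

This holds initially. For a client move $t$, the addresses of $a_t$ are unused, so we can let every $\n{put}$ obtain the address it asks for. After $\n{send}_t$, and after the $\kw{eval}$ in the case of a call, the run has the required form. Steps of the module are matched by Lemma~\ref{lem:opacity}, since they avoid the reserved addresses.

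At a module move $t$ the run reaches a $\n{wait}$ whose set contains $t$. For a call this is $\theta\alpha_j=K_j$, and for a return it is the command that follows the activation. The counter holds $t-1$, so $\n{recv}_t$ is selected, and all its tests succeed. If $t\le N$, it stores the new exports, frees the cells of $a_t$ and continues with $\n{go}_{t+1}$.

If $t=N+1$, then $\n{recv}_t$ frees $0$ or an address that is not allocated, and faults. If instead the lost position is stuck at a redex, then so is the run, by Lemma~\ref{lem:opacity} and the choice of the reserved addresses.
\end{proof}

\subsection{Verification of the client}
For $0\le t\le N$ define
\[
\n{Tab}=\Sep_m u_m\pt\tau_m,\qquad \n{At}_t=c\pt t*X(M_t)*\n{Tab},\qquad G_t=c\pt\_*X(M_t)*\n{Tab}.
\]
Let $\n{Body}=\bigvee_t\n{At}_t$ and $R=\mu Y.\,\n{Body}\otimes Y$. Abbreviate $P\otimes R$ by $P^R$. Then $R\Leftrightarrow\bigvee_t\n{At}_t^R$. By the distribution axioms, $\as a^R$ is obtained from $\as a$ by replacing each type $\tau$ with $\tau^R$ and each $X(\xi)$ with $X(\xi)^R$, where
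\begin{equation}\label{eq:framed}
\tau^R[C']\Leftrightarrow\textstyle\bigwedge_{(a,B)\in\tau}\tr{\as a^R*R}{C'}{\as B^R*R}.
\end{equation}
In particular $\tau^R[C']$ is equivalent to a conjunction of triples. We use (\textsc{Conseq}) and (\textsc{$*$-Frame}) tacitly.

\begin{lemma}[Basic blocks]\label{lem:blocks}
The following are derivable in $\LL$.
\begin{enumerate}[\rm(a)]
\item $\tr P\Omega Q$, for all $P$ and $Q$.
\item $\tr{G_{t-1}^R}{\n{send}_t}{\as{a_t}^R*\n{At}_t^R}$ for odd $t$, provided that $\rho_j^R[K_j]$ is derivable for each $\alpha_j$ introduced by move $t$.
\item $\tr{\as{a_f}^R*\n{At}_{t-1}^R}{\n{recv}_t}Q$ for even $t$ and $f\in F_t$, where $Q=G_t^R$ if $t\le N$ and $f=f_t$, and $Q=\false$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix an address $\ell$. By recursion choose $Z$ with $Z\Leftrightarrow\ell\pt\varphi$, where $\varphi[C']=\tr{P*Z}{C'}\false$. The premise of (\textsc{Eval}) is then trivial, and its conclusion is equivalent to $\varphi[\Eval\ell]$. Hence $\ell\pt\q{\Eval\ell}\Rightarrow Z$. Conclude by (\textsc{Update}), (\textsc{Seq}) and (\textsc{New}).

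(b) The triple $\tr P{\n{put}(\ell,v)}{P*\ell\pt v}$ follows from (\textsc{New}), (\textsc{If}), (\textsc{Skip}) and (a). The proviso gives $\ell\pt\q{K_j}\Rightarrow\ell\pt\rho_j^R$. The tokens are accounted for by $M_{t-1}=M_t+\n{tok}(a_t)$, and (\textsc{Update}) sets the counter.

(c) Suppose that $\ell\in\dom a_f$. By (\textsc{Deref}) and (\textsc{If}), preceded by (\textsc{Cases}) if the cell holds code, the test $\n{is}(\ell,y)$ preserves the precondition when $|a_f|(\ell)=y$. By (a), it establishes $\false$ when $|a_f|(\ell)\ne y$. After $\false$, any command is verified by the empty instance of (\textsc{Cases}).

Write $F$ for $F_t$. If $f\notin F_{s_r}$, let $k$ be least with $f\notin F_{s_{k+1}}$. Then $\ell_0,\dots,\ell_k$ lie in $\dom a_f$, by their choice. The tests before $\ell_k$ preserve the precondition, and the test of $\ell_k$ establishes $\false$.

If $f\in F_{s_r}$, then all tests preserve the precondition, and the reading does not reject. If it misses $\ell_r$, then $\ell_r\in\dom a_f$, and we use (\textsc{Free}) and (a). If it accepts, then $t\le N$ and $f=f_t$. A cell that gives rise to export $m$ has the type $\tau_m$ in $a_t$. So (\textsc{Cases}), (\textsc{Deref}) and (\textsc{UpdateInv}) show that copying it restores $u_m\pt\tau_m^R$. Then (\textsc{Free}) removes the cells, and $M_t=M_{t-1}+\n{tok}(a_t)$ accounts for the tokens.
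\end{proof}

For odd $t\le N$, let $Q_t$ be $\true$ if the stack before move $t$ is empty, and $\as{B'}^R*R$ if its top frame is $(E,B',B)$.

\begin{lemma}[Verified client]\label{lem:client}
The logic $\LL$ derives $\tr{G_{t-1}^R}{\n{go}_t}{Q_t}$ for all odd $t\le N$. Consequently $(D,h,u_0,R)$ is a client of $\sigma$.
\end{lemma}
\begin{proof}
We use downward induction on $t$, and first establish a claim about $\n{wait}$. Let $U$ be a set of module moves after $t$, all made against the same family $F$. Let $f\in F$, and let $Q$ be such that $Q_{t'+1}=Q$ for all $t'\in U$ with $t'\le N$ and $f_{t'}=f$. Then we can derive
\begin{equation}\label{eq:wait}
\tr{\as{a_f}^R*R}{\n{wait}(U)}Q.
\end{equation}
To see this, use (\textsc{Cases}) to replace $R$ by a disjunct $\n{At}_{t'-1}^R$. If $t'\notin U$, then (\textsc{Deref}) and (\textsc{If}) lead to $\Omega$. Otherwise they lead to $\n{recv}_{t'};\n{go}_{t'+1}$. By Lemma~\ref{lem:blocks}(c), the first of these commands establishes $\false$, or else $t'\le N$, $f=f_{t'}$ and it establishes $G_{t'}^R$. In the latter case the induction hypothesis applies.

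Now let $\alpha_j$ be introduced by move $t$, and let $f=(a,B')$ be a case of $\rho_j$. A call $t'\in V_j$ with $f_{t'}=f$ pushes a frame whose second component is $B'$. So \eqref{eq:wait} applies with $U=V_j$ and $Q=\as{B'}^R*R$. By \eqref{eq:framed} we obtain $\rho_j^R[K_j]$. Lemma~\ref{lem:blocks}(b) now shows that $\n{send}_t$ establishes $\as{a_t}^R*R$.

If move $t$ is a return, then $a_t$ belongs to the set $B'$ of the top frame, and $Q_t$ follows. Suppose that it calls export $m$ with the case $(a_t,B)$. Every disjunct of $R$ contains $u_m\pt\tau_m^R$, so $\as{a_t}^R*R$ is equivalent to an assertion of the form $P*u_m\pt\tau_m^R$. By \eqref{eq:framed} and (\textsc{Eval}),
\[
\tr{\as{a_t}^R*R}{\Eval{u_m}}{\as B^R*R}.
\]
A return $t'\in U_t$ is made against $B$. If $t'\le N$, it leaves the stack as it was before move $t$, so that $Q_{t'+1}=Q_t$. Hence (\textsc{Cases}) and \eqref{eq:wait} verify $\n{wait}(U_t)$ with postcondition $Q_t$. This completes the induction.

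By Lemma~\ref{lem:blocks}(a), $\tau_m^R[\Omega]$ is derivable for all $m$. Therefore $u_0\pt\sigma^R*\as h$ implies $G_0^R$. Since $Q_1=\true$, the case $t=1$ is the triple required of a client.
\end{proof}

The same client can be verified in Iris. There an invariant takes the place of $\otimes$.

\begin{lemma}[The client in Iris]\label{lem:irisclient}
If $\sigma[C]$ is provable in Iris, then $(D,h[u_0\pt\q C])$ is safe.
\end{lemma}
\begin{proof}
Let $J=\true$. From $\n{ctl}(\emptyset)$ we obtain $X$ and $\sigma[C]$. Read $\n{At}_t$, $G_t$ and $\n{Body}$ as Iris propositions. L\"ob induction gives $\WP\Omega\false$, and hence $\tau_m[\Omega]$. So the initial heap satisfies $\n{At}_0$, and we allocate $\n{inv}(\n{Body})$. Parts (b) and (c) of Lemma~\ref{lem:blocks} hold for $\n{wp}$ with the superscripts erased. Their proofs are unchanged, with (P1)--(P5) and the persistence of types in place of the rules of $\LL$.

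Let $Q_t(d)$ be $\true$ if the stack before move $t$ is empty, and $\n{End}(d,\as{B'})$ if its top frame is $(E,B',B)$. We repeat the induction of Lemma~\ref{lem:client}, under the assumption $\n{inv}(\n{Body})$, to prove for all $d$ that
\[
G_{t-1}*\n{Vars}(d)*\n{Close}(\n{Body})\vdash\WP{\n{go}_t}{Q_t(d)}.
\]
In the claim \eqref{eq:wait}, the precondition becomes $\as{a_f}*\n{ctl}(d)$. If $U$ is not empty, we open the invariant. The assertion about $c$ is timeless, and the lookup of $c$ removes the later from the rest of $\n{Body}$. The argument continues as before, and it yields $\n{Tr}(\rho_j,K_j)$.

After $\n{send}_t$ we hold $\as{a_t}*\n{At}_t$. For a return, we close the invariant and obtain $\n{End}(d,\as{B'})$. For a call, we first take the step $\Eval{u_m}$, which removes the later from $\later\n{Tr}(\tau_m,C')$ for the content $\q{C'}$ of $u_m$. We then close the invariant and apply this specification. It returns $\as B*\n{ctl}(d')$ for some $d'\supseteq d$. The claim for $\n{wait}(U_t)$ gives $Q_t(d')$, which entails $Q_t(d)$.

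Finally we verify $\Skip;D$. Open the invariant, and use the first step to remove the later. By weakening, $\n{Body}$ entails $G_0$, so the case $t=1$ applies. Adequacy gives the result.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:win} with $J=\true$ shows that (1) implies (2). If (1) fails, the construction of this section applies. Then (2) fails by Lemmas~\ref{lem:crash} and~\ref{lem:irisclient}, and (3) fails by Lemmas~\ref{lem:crash} and~\ref{lem:client}.

Assume (1), and let $(D,h,u,R)$ be any client. We verify $\Skip;D$ in Iris from $\as{h[u\pt\q C]}*\n{ctl}(\emptyset)$. Obtain $X$ from Proposition~\ref{prop:win}. Interpret the relation variable $X$ by this predicate at every world, and any other relation variables arbitrarily. Let $r=\iota\den R$, and instantiate the proposition with $J=J(r)$. This gives $\n{ctl}(d)$ for some $d$, together with $\den{\sigma[C]}r=\den{\sigma[C]\otimes R}w_0$. So the client's precondition holds at $w_0$. Its triple is valid by Lemma~\ref{lem:sound}, and (P1) and adequacy give safety. This proves (3).

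Now suppose that the interface has no tokens, so that $\n{Tr}$ does not depend on $X$. Assume (1) and fix $J$. To prove a conjunct of $\n{Tr}(\sigma,C)$ we may assume $\as a*J*\n{ctl}(d)$, and the goal is a weakest precondition. So we can run the updates of Proposition~\ref{prop:win}, apply the resulting $\n{Tr}(\sigma,C)$, and finish by the monotonicity of $\n{End}$. Thus $\sigma[C]$ is valid, and (4) follows from Lemma~\ref{lem:sound}.

Finally, assume (4), and let $(D,h,u,R)$ be a client. The axiom and (\textsc{$\otimes$-Frame}) give $u\pt\q C\Rightarrow u\pt(\sigma\otimes R)$. So $\tr{\as{h[u\pt\q C]}}D\true$ is derivable, and (3) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:greatest}]
The preceding proof shows that all members of $\mathcal G$ are valid in one and the same model. So $\mathcal G$ is sound by Lemma~\ref{lem:sound}. An assertion $\sigma[C]$ that is derivable from a sound set satisfies (4), and hence (2).
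\end{proof}

\section{Frame Axioms and Non-sequential Interfaces}\label{sec:further}

\subsection{Further proof rules}
Models of higher-order frame rules build the rules in, by quantifying over all invariants. For sequential interfaces this quantification excludes no module that Iris can verify without it.

\begin{corollary}[Admissibility of deep framing]
If $\sigma$ is the root of a sequential interface and $\sigma[C]$ is provable in Iris, then the statement of Definition~\ref{def:provable} holds for every $J$.
\end{corollary}
\begin{proof}
The command wins by Theorem~\ref{thm:main}, so Proposition~\ref{prop:win} applies.
\end{proof}

An assertion $\sigma[\Skip]$ says that one specification of a heap may be exchanged for another without running any code. As in Example~\ref{ex:dfa}, frame axioms give rise to assertions of this form. Call an interface \emph{finite} if it has no tokens and finitely many types and cases, and all its sets $B$ are finite.

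\begin{corollary}[Deciding frame principles]
Given a finite sequential interface, it is decidable whether the axiom $\sigma[\Skip]$ is sound. If it is not, one can compute a faulting program that the axiom verifies.
\end{corollary}
\begin{proof}
In the game for $\Skip$, every command is $\Skip$ or a constant, and every evaluation context is empty. All addresses and integers in $H$ occur in the interface. The moves depend on a constant only through its type, and on $T$ only as a set. Replace each constant by its type and $T$ by the resulting set, and drop $A$. This gives a bisimilar pushdown system with finitely many control states and stack symbols. Being lost is a property of the control state, and reachability of control states is decidable \cite{BEM}. If a lost position is reachable, a search finds a play leading to it, and the construction of Section~\ref{sec:clients} is effective.
\end{proof}

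The authors of \cite{SBRY} also consider a rule (\textsc{In}), which moves an assumed triple $\phi$ into a precondition: from $\phi\Rightarrow\tr PCQ$, infer $\tr{\phi\wedge P}CQ$. They show that it fails in their model and conjecture that it is inconsistent. Their derivation can be continued as in Curry's paradox.

\begin{proposition}
With {\rm(\textsc{In})}, every triple is derivable.
\end{proposition}
\begin{proof}
Let $Z=\mu Y.\tr YC\false$, and let $\phi$ be its unfolding $\tr ZC\false$. From $\phi\Rightarrow\phi$, the rule gives $\tr{\phi\wedge Z}C\false$. Since $Z\Leftrightarrow\phi$, we obtain $\phi$, and hence $Z$. Then $P\Rightarrow Z$ holds for all $P$, and (\textsc{Conseq}) turns $\phi$ into $\tr PCQ$.
\end{proof}

\subsection{The need for sequentiality}
Some restriction on interfaces is unavoidable in Corollary~\ref{cor:greatest}, whichever logic one proposes as the greatest.

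\begin{theorem}[No greatest sound extension]\label{thm:nogreatest}
There are two assertions of the form $\sigma[C]$, for interfaces without tokens, that are sound separately but not together.
\end{theorem}
\begin{proof}
Let $\kappa$ be the type with $\kappa[C]=\bigwedge_{n\in\mathbb Z}\tr\emp C{\bigvee_\ell\ell\pt n}$, and put
\[
\mathcal A_1=\kappa[\Skip;\Skip],\qquad \mathcal A_2=\tr{1\pt\kappa}{\Eval1;\kw{free}\ 0}\false.
\]
Together they derive $\tr{1\pt\q{\Skip;\Skip}}{\Eval1;\kw{free}\ 0}\true$, although this program faults.

Suppose that $\tr{\as h}D\true$ is derivable from one of the two axioms, and fix a faulting run of $(\Skip;D,h)$. We alter the semantics by replacing some behaviours with a step from a configuration to itself. We do so in such a way that the fixed run remains a faulting run, (P1)--(P5) still hold, and the axiom becomes valid. Lemma~\ref{lem:sound} depends on the semantics only through these rules and adequacy, so this gives a contradiction.

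For $\mathcal A_1$, let $Z$ be the infinite set of addresses that occur in no heap of the run and are not accessed by its last redex. Let every redex that accesses an address in $Z$ loop, and replace every allocation step that meets $Z$ by a loop. Interpret a physical heap $h_1$ by requiring that it avoid $Z$, and by owning the authoritative copy of $h_1\uplus h_2$ for some finite heap $h_2$ with domain in $Z$. The rules (P1)--(P5) hold as before for the unaltered steps, and by L\"ob induction for the loops. During the step of $\Skip;\Skip$ we may add a cell to $h_2$, with any content $n$. So $\mathcal A_1$ is valid.

For $\mathcal A_2$, choose an integer $n$ that is stored in no heap of the run. Replace every step that would store $n$ by a loop. Add to the interpretation of a physical heap the fact that no cell holds $n$. The rules (P1)--(P5) hold as in the first case. In addition, $\ell\pt n$ now entails $\WP{C'}\false$ for every $C'\ne\Skip$. To validate $\mathcal A_2$, take the step $\Eval1$ and apply the conjunct of $\kappa$ for this $n$. It yields $\ell\pt n$ for some $\ell$, and so verifies the remaining command.
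\end{proof}

The customary restriction in separation logic is \emph{precision} \cite{OYR}, which for a set of descriptions means that no heap matches two of its members. Sequential sets are precise, by Lemma~\ref{lem:reading}. The converse fails for the same reason that Berry's stable functions need not be sequential \cite{Berry}, and the difference matters here. Let $B=\{b_1,b_2,b_3\}$, where
\[
\as{b_1}=2\pt0*3\pt1,\qquad \as{b_2}=3\pt0*1\pt1,\qquad \as{b_3}=1\pt0*2\pt1.
\]
Any two members disagree at a common address, so $B$ is precise. But no address is common to all three.

\begin{proposition}[Precision is not enough]\label{prop:berry}
Let $\sigma[C]=\tr{1\pt9*2\pt9*3\pt9}C{\as B}$. No client crashes $\Skip$, but $\sigma[\Skip]$ is not provable in Iris.
\end{proposition}
\begin{proof}
The second claim follows from adequacy, since the final heap matches no member of $B$. For the first, let $C_x$, for $x\in\{1,2,3\}$, free cell $x$ and then write the two cells of $b_x$. The logic $\LL$ derives $\sigma[C_x]$, so no client crashes $C_x$, by Lemma~\ref{lem:sound}.

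Suppose that a client crashes $\Skip$. By Lemma~\ref{lem:opacity}, we can view the faulting run as a symbolic run in which the module is a constant $\alpha$, and in which $E[\alpha]$ is replaced by $E[\Skip]$ whenever it is reached. The run must reach $\alpha$, since otherwise the client would also crash $C_1$. After the first such visit, consider the earliest of the following events: an access to one of the cells $1,2,3$, a second visit to $\alpha$, and the fault. Let $x$ be the cell accessed in the first case, and let $x=1$ otherwise.

With $C_x$ as the module, the run is unchanged up to the first visit. If one of the three cells is then absent, $C_x$ faults. Otherwise the run can be continued as before up to the chosen event. There it faults, either because cell $x$ has been freed or because the original run faults. So the client crashes $C_x$, a contradiction.
\end{proof}

\section{Conclusion}

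We have compared three notions of correctness for a module with higher-order store: winning a game, being provable, and being safe for all verified clients. The comparison gives the following picture of the rules for nested triples.
\begin{itemize}
\item For sequential interfaces, the three notions coincide. Invariants, first-order ghost state and well-bracketing suffice to prove every correct module. The rules of \cite{SBRY} suffice to refute every incorrect one (Theorem~\ref{thm:main}).
\item In the absence of abstract predicates, sound axioms for sequential interfaces never conflict, even if they were justified by different models (Corollary~\ref{cor:greatest}).
\item For arbitrary interfaces, sound axioms can conflict (Theorem~\ref{thm:nogreatest}).
\end{itemize}

The closest earlier results are the completeness theorems of Hostert et al.\ \cite{Hostert} and Zhang et al.\ \cite{Zhang}. Both cover concurrency, which we do not. Proposition~\ref{prop:win} follows their general strategy of turning an operational property into an Iris proof by means of an invariant. Here the module exchanges code and memory with an unknown client, and the operational property is also shown to be necessary in every sound extension of $\LL$. Birkedal et al.\ \cite{Free} derive trace properties from Iris specifications, which is the direction from (2) to (1) in Theorem~\ref{thm:main}. For first-order store, Yang \cite{Yang} proved that the frame rule, with the structural rules, derives all consequences of a given triple. Theorem~\ref{thm:nogreatest} recalls Reynolds's example \cite{OYR} of the conflict between the conjunction rule and the hypothetical frame rule, but it concerns axioms about two particular commands.

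Representing unknown code by constants, and realising a finite play by a context with a counter, are standard techniques of operational game semantics \cite{Laird,JM}. Lin and Tzevelekos \cite{LT} use them to characterise the assertion violations of higher-order libraries. Nguyen and Van Horn \cite{NVH} construct counterexamples to higher-order contracts. In those works a client has to be well-typed or to pass run-time checks. Our clients must carry a separation logic proof that covers all behaviours allowed by the interface, and this requirement is the source of the sequentiality condition. The recursive worlds are those of \cite{SBRY}; see \cite{Kripke} for their step-indexed form.

Several cases remain open. Our interfaces have no quantification over code, and no abstract predicates chosen by the client other than the invariant $R$. They exclude specifications in which the module makes a choice that cannot be read off the heap. Some of these may become complete in a logic with prophecy variables, although Theorem~\ref{thm:nogreatest} shows that not all can. Finally, our clients rely on the reuse of freed addresses, so languages with abstract locations will need a different game.

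\end{document}
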